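# Termination of the Sequence of Phases Stabilized by Quantum Fluctuations at a Multiphase Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the multiphase point of the Heisenberg model with competing axial interactions and uniaxial anisotropy $D$, zero-point motion stabilizes phases of wavelength $4,6,8,\dots$. This sequence has been believed to be infinite. We prove that it is finite for every $D>3J_2/2$. Like earlier authors we work to first order in $1/S$, but we keep all orders in $J/D$, the fluctuations within the layers, and the interactions among any number of domain walls. For large $D$ we find which phases are skipped and where the sequence stops, and we show that the transition to the ferromagnet is first order. The last wavelength depends erratically on $D$. It ranges from order $D^{1/2}$ to order $D^{3/4}$ and is typically of order $D^{2/3}$.

PACS numbers: 75.30.Et, 75.30.Gw, 75.30.Ds

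## I. INTRODUCTION

Magnetic order in the rare earths, antiphase order in binary alloys and stacking order in polytypes can all have long periods along one axis [1]. Such structures can be regarded as arrays of domain walls whose spacing is set by weak forces between the walls. If the walls repel at all distances, the spacing can grow without limit through infinitely many phases. If they bind at some distance, the sequence is cut off [2].

The standard example is the axial next-nearest-neighbor Ising (ANNNI) model [3]. Fisher and Selke [4] showed that thermal fluctuations generate long-period phases near its multiphase point. Fisher and Szpilka [2] found that the wall interaction oscillates in sign, so that the sequence terminates at any nonzero temperature.

Zero-point motion can also select among degenerate states [5]. Harris, Micheletti and Yeomans (HMY) [6,7] studied the Heisenberg version of the ANNNI model to first order in $1/S$. They found the phases $\langle2\rangle,\langle3\rangle,\langle4\rangle,\dots$, where $\langle n\rangle$ consists of alternating domains of $n$ layers. Their pair interaction $V_2(n)$ is, at leading order, the square of an oscillating function. From an approximate treatment of the corrections at its nodes they concluded that $V_2$ stays positive and that the sequence is probably infinite (see also Ref. [8]). We know of no later work on this question. A recent study of the transverse-field ANNNI model [9] obtains the first four phases of a different sequence and leaves its continuation open.

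Our aim is to settle the question for the model of HMY, at the same order in $1/S$. We find that the sequence is finite. For large anisotropy the pair interaction is

$$
V_2(n)\simeq\frac{4J_2}{S}\,\lambda^{1-n}\Big[\sin^2n\theta-\frac{8n}{\lambda^2}\Big],
\tag{1}
$$

where

$$
\lambda=\frac{4(D+2J_0+J_2)}{J_2},\qquad
\cos\theta=\frac{\sqrt{\lambda+6}-\sqrt{\lambda-2}}{4}.
\tag{2}
$$

The first term in Eq. (1) is that of HMY. The second is attractive and grows with $n$. The sequence stops when an integer first falls close enough to a node of the sine.

In Sec. II we give an exact expression for $V_2$. In Sec. III we use it to prove termination without expanding in $1/D$. Equation (1) is derived, with an error bound, in Sec. IV. In Sec. V we include all many-wall interactions and obtain the phase sequence. The bounds needed for this are proved in the Appendix.

## II. THE MODEL

We study spins of magnitude $S$ on a cubic lattice, with

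$$
\mathcal H=-\frac{J_0}{S^2}\sum_{i\langle jj'\rangle}\mathbf S_{i,j}\!\cdot\!\mathbf S_{i,j'}
-\frac{J_1}{S^2}\sum_{i,j}\mathbf S_{i,j}\!\cdot\!\mathbf S_{i+1,j}
+\frac{J_2}{S^2}\sum_{i,j}\mathbf S_{i,j}\!\cdot\!\mathbf S_{i+2,j}
-\frac{D}{S^2}\sum_{i,j}(S^z_{i,j})^2 .
\tag{3}
$$

Here $i$ labels layers, $j$ labels sites in a layer, and $J_0\ge0$. We set $J_2=1$ and assume $D>3/2$.

At the multiphase point $J_1=2$, the classical energy of a column of unit spins is, up to a constant,

$$
\sum_i\Big[\tfrac12|\mathbf s^\perp_{i-1}-\mathbf s^\perp_i+\mathbf s^\perp_{i+1}|^2+(D-\tfrac32)|\mathbf s_i^\perp|^2+(1-s^z_{i-1}s^z_i-s^z_is^z_{i+1}+s^z_{i-1}s^z_{i+1})\Big].
$$

The last term is multilinear and is nonnegative for $s^z=\pm1$, so it is nonnegative everywhere. The classical ground states are therefore the stacks of layers $s_i^z=\sigma_i=\pm1$ in which every domain has at least two layers. We write $\langle n_1,\dots,n_m\rangle$ for the periodic structure with domain lengths $n_1,\dots,n_m$.

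The modulated phases occur for $J_1-2=O(1/S)$. To first order in $1/S$ we may thus put $J_1=2$ in the spin-wave Hamiltonian. Energies below are per column, relative to the ferromagnet, and in units of $1/S$. A ground state is a structure which minimizes the energy per layer at this order.

### A. Zero-point energy

At in-plane wavevector $\mathbf q$ the spin-wave Hamiltonian is the normal-ordered form of $\sum M_{ij}b_i^+b_j$. Here $b_i$ destroys a boson if $\sigma_i=1$ and creates one if $\sigma_i=-1$, and

$$
M=\mu+K+w,\qquad \mu=2D+2+2J_0(2-\cos q_x-\cos q_y).
\tag{4}
$$

The hopping matrix has elements $K_{i,i\pm1}=-2$ and $K_{i,i\pm2}=1$. The diagonal matrix $w$ is a sum over walls. A wall between layers $0$ and $1$ contributes $2,-2,-2,2$ on layers $-1,0,1,2$. Since $-3\le K\le6$ and $-2\le w\le4$, we have $M\ge\mu-5>0$.

We denote the average over $\mathbf q$ by $[\cdots]_q$, so that $\lambda=[2\mu]_q$. The one-dimensional approximation used in most of Ref. [7] is obtained by replacing $D$ by $D+2J_0$ and then setting $J_0=0$. It is therefore covered as well.

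Let $\Sigma=\mathrm{diag}(\sigma_i)$ and let $\omega_\alpha$ be the eigenvalues of $\Sigma M$, which are real. The zero-point energy is $\mathcal E=\frac12[\sum_\alpha|\omega_\alpha|-\mathrm{tr}M]_q$. For any $\mu'>0$,

$$
\frac12\sum_\alpha(|\omega_\alpha|-\mu')=\int\frac{d\omega}{2\pi}\ln\left|\frac{\det(M+i\omega\Sigma)}{\det(\mu'+i\omega\Sigma)}\right|.
\tag{5}
$$

We expand in $B=M-\mu'$. The first-order term is $\frac12\mathrm{tr}B$ and cancels from $\mathcal E$, leaving

$$
\mathcal E=\sum_{\ell\ge2}\frac{(-1)^{\ell+1}}{\ell}\left[\int\frac{d\omega}{2\pi}\,\mathrm{tr}\,\{(\mu'+i\omega\Sigma)^{-1}B\}^\ell\right]_q .
\tag{6}
$$

With $\mu'=\mu+5/2$ we have $\|B\|\le15/2<\mu'$, so the series converges geometrically. The contribution of layer $i$ to the $\ell$th term depends only on the spins within $\ell+2$ layers of $i$, and it vanishes if these are parallel. Widely separated groups of walls therefore have additive energies, up to an error exponentially small in each separation.

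Following Refs. [2,10], we write the energy of $N_w$ walls with spacings $n_i$ as $N_wE_w+U$, where

$$
U=\sum_iV_2(n_i)+\sum_{k\ge3}\sum_iV_k(n_i,\dots,n_{i+k-2}).
\tag{7}
$$

Here $V_k$ is the energy of $k$ consecutive walls, minus the energies with the first or the last wall removed, plus the energy with both removed. The wall energy $E_w$ equals $2S(J_1-2)$ plus a constant and is our control parameter.

### B. Pair interactions

Put $E=i\omega$ and $A=\mu+E$. In a uniform up domain $M+E\Sigma=A+K$. If $\Delta$ is the nearest-neighbor adjacency matrix, then

$$
A+K=(\Delta-1)^2+\beta^2,\qquad \beta=\sqrt{A-3}.
$$

For $\mathrm{Re}\,A>3$, partial fractions give the Green's function at separation $m\ge-1$ as

$$
g(m)=\sum_\pm\gamma_\pm z_\pm^m,\qquad
z_\pm+z_\pm^{-1}=1\mp i\beta,\qquad
\gamma_\pm=\frac{\pm z_\pm}{2i\beta(1-z_\pm^2)},
\tag{8}
$$

with $|z_\pm|<1$. Neither $z_+$ nor $z_-$ is real, because $\mathrm{Re}\,\beta>0$.

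For real $A$ we have $z_\pm=re^{\pm i\theta}$, with $(r^{-1}+r)\cos\theta=1$ and $(r^{-1}-r)\sin\theta=\beta$. Writing $p=z_+z_-=r^2$, we obtain

$$
A=p+\frac1p+\frac{4p}{(1+p)^2},\qquad
\cos\theta=\frac{\sqrt{A+6}-\sqrt{A-2}}4 .
\tag{9}
$$

These relations continue analytically in $A$. Thus $p$ is real only when $A$ is real, and it is then a decreasing function of $A$.

Now let layers $1,\dots,n$ be up, and eliminate the half-line $i\le0$ from the determinant in Eq. (5). This changes only the block on layers $(1,2)$. The difference between the changes with and without the left wall is

$$
v=W+X(E-\mu-h)^{-1}X+X(A+h_0)^{-1}X,\qquad
W=\begin{pmatrix}-2&0\\0&2\end{pmatrix},\quad
X=\begin{pmatrix}-2&1\\1&0\end{pmatrix}.
\tag{10}
$$

Here $h$ and $h_0$ are $K+w$ and $K$ on the half-line, and each inverse is restricted to layers $(0,-1)$. The right wall adds the same matrix $v$ on layers $(n,n-1)$. Define

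$$
G_0=\begin{pmatrix}g(0)&g(1)\\g(1)&g(0)\end{pmatrix},\quad
G_n=\begin{pmatrix}g(n-1)&g(n-2)\\g(n-2)&g(n-3)\end{pmatrix},\quad
T=v(1+G_0v)^{-1}.
$$

The half-line determinants and $\mathrm{tr}M$ cancel among the four configurations which define $V_2$. What remains is the ratio

$$
\det\begin{pmatrix}1+G_0v&G_nv\\G_nv&1+G_0v\end{pmatrix}\Big/\det(1+G_0v)^2 .
$$

Hence, for every $n\ge2$,

$$
V_2(n)=\left[\int_{-i\infty}^{i\infty}\frac{dE}{2\pi i}\,\ln\big|\det\{1-(TG_n)^2\}\big|\right]_q .
\tag{11}
$$

When $\|TG_n\|<1$ the modulus can be dropped, since the phase is odd in $\omega$. Equation (11) is a lattice form of the scattering formula for Casimir energies [11].

## III. LARGE $n$ ANALYSIS

We now show that, *for all $D>3/2$ and $J_0\ge0$, $V_2(n)$ is negative for infinitely many $n$, and only finitely many of the phases $\langle n\rangle$ are ground states for any value of $E_w$.*

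The mechanism is that each wall binds a spin wave. The bound state enters the nonoscillating part of $V_2$ as minus a perfect square, much as in the theorem of Kenneth and Klich that mirror images attract [11]. That theorem does not itself apply here, as the repulsion at small $n$ shows.

### A. The bound state

Let $\mathcal M(\mu,E)=M+E\Sigma$ for a single wall with layers $i\le0$ down. Let $\mu_0=2D+2$ be the smallest value of $\mu$, and let $E_b>0$ be the largest real $E$ for which $\mathcal M(\mu_0,E)\ge0$.

The vector with components $9,3,-3,-3,-1$ on layers $0,-1,\dots,-4$ gives the quadratic form the value $109(\mu_0-E)-330$. Therefore

$$
E_b\le\mu_0-\tfrac{330}{109}<\mu_0-3 .
\tag{12}
$$

The essential spectrum of $\mathcal M(\mu_0,E_b)$ begins at $\mu_0-E_b-3>0$. The bottom of its spectrum, which is zero, is thus an eigenvalue with a real normalized eigenvector $\psi$.

The components $\psi_1$ and $\psi_2$ cannot both vanish. If they did, positivity of $A+K$ would force $\psi_i=0$ for $i\ge3$. The recursion would then force $\psi=0$ everywhere.

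Let $\mathcal G$ be the block of $\mathcal M^{-1}$ on layers $(1,2)$. Then $\mathcal G=(1+G_0v)^{-1}G_0$, and so

$$
T=v-v\mathcal Gv=G_0^{-1}-G_0^{-1}\mathcal GG_0^{-1}.
\tag{13}
$$

In any strip $0\le\mathrm{Re}\,E\le E'<E_b$, the Hermitian part of $\mathcal M$ has a positive lower bound independent of $\mathbf q$. So does that of its half-line block. Hence $v$, $\mathcal G$ and $T$ are analytic and bounded in the strip.

### B. Generating function

Define

$$
\Phi(t)=\sum_{n\ge3}V_2(n)\,t^{n-3},\qquad A_b=\mu_0+E_b,\qquad t_b=1/p(A_b).
$$

We shall show that $\Phi$ continues analytically along $0\le t<t_b$ and tends to $-\infty$ as $t\to t_b$.

First we dispose of the higher terms of the logarithm in Eq. (11). For imaginary $E$, Eq. (8) gives

$$
|z_\pm|^{-1}-|z_\pm|\ge\mathrm{Re}\,\beta\ge\sqrt{\mu_0-3}.
$$

Thus $|z_\pm|\le z_0$, where $z_0<1$ solves $z_0^2+z_0^{-2}=\mu_0-1$. Replacing the logarithm by $-\mathrm{tr}(TG_n)^2$ therefore changes $V_2(n)$ by $O(z_0^{4n})$. By Eqs. (9) and (12), and because $\mu_0>5$,

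$$
t_b+t_b^{-1}<2\mu_0-3<(\mu_0-1)^2-2=z_0^{-4}+z_0^{4}.
$$

The neglected terms thus contribute a power series whose radius of convergence exceeds $t_b$.

With $e_\pm=(z_\pm,1)^{\mathsf T}$ we have $G_n=\sum_\pm\gamma_\pm z_\pm^{n-3}e_\pm e_\pm^{\mathsf T}$. Summing over $n$ produces the denominators $1-tz_+^2$, $1-tz_-^2$ and $1-tp$. The integrals converge because $\gamma_\pm=O(1/|A|)$. The first two denominators never vanish for $t\ge0$, since $z_\pm$ is not real. Up to a function analytic near the whole interval $[0,t_b]$, we therefore have

$$
\Phi(t)=-2\left[\int\frac{dE}{2\pi i}\,\frac{\gamma_+\gamma_-\,(e_-^{\mathsf T}Te_+)^2}{1-tp}\right]_q .
\tag{14}
$$

For small $t$ we may move the contour to any line $\mathrm{Re}\,E=E'<E_b$. On this line $p$ is real only at $E=E'$, where $p\le p(\mu_0+E')$. Equation (14) is then analytic along $0\le t<1/p(\mu_0+E')$. Letting $E'\to E_b$ gives the continuation.

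For $t$ near $t_b$, the integrand has a single pole, at $E_t=A_t-\mu$, where $p(A_t)=1/t$. For wavevectors with $E_t\le E_b/2$ we place the contour at $\mathrm{Re}\,E=3E_b/4$. For the others we move it to $\mathrm{Re}\,E=E_b/4$ and collect the residue. The line integrals remain uniformly bounded, so

$$
\Phi(t)=-\frac{2|\gamma_+(A_t)|^2}{t\,|p'(A_t)|}\int_{E_t>E_b/2}\frac{d^2q}{(2\pi)^2}\,(e_-^{\mathsf T}Te_+)^2+O(1).
\tag{15}
$$

At the pole $T$ is real and symmetric and $e_-=\bar e_+$, so the quantity being squared is real. By Eq. (13) it equals $-f^\dagger\mathcal Gf+O(1)$, where $f=G_0^{-1}e_+$. The Cauchy–Schwarz inequality gives

$$
f^\dagger\mathcal Gf\ge\frac{|f^\dagger\psi|^2}{\psi^{\mathsf T}\mathcal M(\mu,E_t)\psi}\ge\frac{|f^\dagger\psi|^2}{A_b-A_t+2J_0q^2}.
\tag{16}
$$

In the last step we used $\mathcal M(\mu_0,E_b)\psi=0$ and $\mu-\mu_0\le J_0q^2$.

The numerator does not depend on $\mathbf q$. It has a nonzero limit as $t\to t_b$, because $G_0^{-1}(\psi_1,\psi_2)^{\mathsf T}$ is a nonzero real vector and $z_+$ is not real. The integral in Eq. (15) therefore diverges at small $q$, and $\Phi(t)\to-\infty$.

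Pringsheim's theorem [12] states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $t=R$. If $V_2(n)$ were nonnegative for all large $n$, the series for $\Phi$ would thus converge on $[0,t_b)$. It would also be bounded below there, which is a contradiction. Hence $V_2(n)<0$ for infinitely many $n$.

### C. Termination of the sequence

Choose $n_0$ with $V_2(n_0)<0$. By the additivity established in Sec. II A, for some large $m$ the structure $\langle n_0,m\rangle$ has energy per wall $E_w-2b$ with $b>0$. For the same reason, there is an $N_0>n_0+m$ such that any structure whose domains all exceed $N_0$ has energy per wall $e>E_w-b$. Neither $b$ nor $N_0$ depends on $E_w$.

If $e>0$, such a structure lies above the ferromagnet. If $e\le0$, it lies above $\langle n_0,m\rangle$, which has more walls and a more negative energy per wall. It is therefore never a ground state. In particular, no phase $\langle n\rangle$ with $n>N_0$ occurs. All many-wall interactions are included in this argument.

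## IV. PAIR INTERACTIONS FOR STRONG ANISOTROPY

To locate the cutoff we now fix $J_0$ and take $\lambda$ large. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $J_0$. Put $s_n=\sin n\theta$, with $\theta$ given by Eq. (2). We shall show that, *uniformly for $2\le n\le2\lambda^{3/4}$,*

$$
V_2(n)=4\lambda^{1-n}\Big\{s_n^2-\frac{8n}{\lambda^2}+O\big(\sqrt{n/\lambda}\,\big)\Big(s_n^2+\frac n{\lambda^2}\Big)\Big\}.
\tag{17}
$$

### A. Evaluation of the contour integral

We first work at fixed $\mathbf q$, writing $\lambda$ for $2\mu$. Set $\tau=n/\lambda$ and $\zeta=E-\mu$, so that $A=\lambda+\zeta$.

Consider the circle $|\zeta|=R=1/(4\tau)$, whose radius is much larger than $\|h\|$. Outside this circle in the half-plane $\mathrm{Re}\,E\ge0$, the matrix $v$ is analytic and bounded, while $G_0$ and $G_n$ are $O(1/|A|)$. Closing the contour of Eq. (11) to the right gives

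$$
V_2(n)=-\oint_{|\zeta|=R}\frac{d\zeta}{2\pi i}\,\ln\det\{1-(TG_n)^2\},
\tag{18}
$$

with the circle traversed counterclockwise.

Write $T=T_0+T_1$, where $T_0$ is obtained by deleting the second term of $v$ in Eq. (10). Then $T_0=W+O(1/\lambda)$ is analytic inside the circle. On the circle,

$$
T_1=\frac{F_0}{\zeta}+\frac{F_1}{\zeta^2}+O\Big(\frac1{R^3}+\frac1{\lambda R}\Big),
\tag{19}
$$

where

$$
F_0=X^2=\begin{pmatrix}5&-2\\-2&1\end{pmatrix},\qquad
F_1=X\begin{pmatrix}-2&-2\\-2&2\end{pmatrix}X=\begin{pmatrix}2&2\\2&-2\end{pmatrix}.
$$

The middle factor in $F_1$ is the block of $h$ on layers $(0,-1)$.

Next we expand $G_n$. Equation (8) can be written as

$$
g(m)=\frac{r^{m+1}\{\sin(m+1)\theta-r^2\sin(m-1)\theta\}}{\beta(1-z_+^2)(1-z_-^2)} .
$$

Equation (9) gives $r^2=A^{-1}[1+O(A^{-2})]$ and $\delta\equiv\pi/2-\theta=A^{-1/2}[1+O(A^{-1})]$. We expand the sines about $n\theta$, using for example $\sin(n-2)\theta=-\sin(n\theta+2\delta)$ and $\sin(n-1)\theta=-\cos(n\theta+\delta)$. This gives

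$$
G_n=-\hat G+O\Big(\frac{|x|+|y|}\lambda\Big),\qquad
\hat G=\begin{pmatrix}0&y\\y&x+2y\end{pmatrix},
\tag{20}
$$

where

$$
x=A^{(1-n)/2}\sin n\theta(A),\qquad y=A^{-n/2}\cos n\theta(A).
$$

Across the disc, $|A|^{-n}$ varies by a bounded factor and $n\theta(A)$ varies by $O(\lambda^{-1/2})$. Hence $\|G_n\|^2=O(\Gamma)$ there, with

$$
\Gamma=\lambda^{1-n}(s_n^2+\lambda^{-1}).
$$

Since $\Gamma=O(\lambda^{-2})$ for all $n\ge2$, the higher terms of the logarithm contribute $O(R\Gamma^2)=O(\Gamma/\lambda)$. The term $\mathrm{tr}(T_0G_n)^2$ is analytic and integrates to zero. The remaining terms involve three traces:

$$
\begin{aligned}
2\,\mathrm{tr}(W\hat GF_0\hat G)&=4x^2,\\
2\,\mathrm{tr}(W\hat GF_1\hat G)&=-8x^2-16xy+16y^2,\\
\mathrm{tr}(F_0\hat G)^2&=x^2-4xy+6y^2 .
\end{aligned}
\tag{21}
$$

The first multiplies $1/\zeta$ and the other two multiply $1/\zeta^2$. Taking residues, we obtain, at $A=\lambda$,

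$$
V_2(n)=4x^2+\frac{d}{dA}\big(-7x^2-20xy+22y^2\big)+O\big(\Gamma(\lambda^{-1}+\tau^2)\big).
\tag{22}
$$

Now $d\theta/dA=\frac12A^{-3/2}[1+O(1/A)]$, so

$$
\frac{dx}{dA}=\frac\tau2\,y\,[1+O(\lambda^{-1})]+O(\tau)\,x,\qquad
\frac{dy}{dA}=-\frac\tau2\,y+O(\tau/\lambda)\,x .
\tag{23}
$$

The derivative in Eq. (22) is therefore

$$
-(10+22)\,\tau y^2+O\big(\tau x^2+\tau|xy|+\tau y^2/\lambda\big).
$$

Using $y^2=\lambda^{-n}(1-s_n^2)$, we find

$$
\frac{V_2(n)}{4\lambda^{1-n}}=s_n^2-\frac{8\tau}\lambda+O\Big(\tau s_n^2+\frac{\tau|s_n|}{\sqrt\lambda}+\frac{\tau^2}\lambda+\frac1{\lambda^2}\Big).
\tag{24}
$$

For $n\le\sqrt\lambda$, $s_n^2$ equals $\sin^2n\delta$ or $\cos^2n\delta$ and is at least $c/\lambda$. For larger $n$ we have $n/\lambda^2\ge\lambda^{-3/2}$. In all cases, then,

$$
s_n^2+n/\lambda^2\ge c\lambda^{-3/2}.
\tag{25}
$$

Each error in Eq. (24) is consequently $O(\sqrt\tau)\,(s_n^2+\tau/\lambda)$.

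Finally, $2\mu$ differs from its average by at most $8J_0$. This changes $\lambda^{1-n}$ by a factor $1+O(\tau)$ and changes $s_n$ by $O(\tau/\sqrt\lambda)$. Both changes lie within the errors of Eq. (24), so Eq. (17) holds after averaging over $\mathbf q$.

At fixed $n$, Eq. (17) gives $4\lambda^{1-n}$ for odd $n$ and $4n^2\lambda^{-n}$ for even $n$. These agree with the diagrammatic results of HMY.

### B. Onset of attraction

Put $\eta=\lambda^{-1/10}$, which is much larger than the relative error $O(\lambda^{-1/8})$ in Eq. (17). Define $n_-\le n_+$ by

$$
n_\pm=\min\{n\ge2:\ s_n^2<8(1\mp\eta)\,n/\lambda^2\}.
\tag{26}
$$

We shall show that both numbers satisfy

$$
\liminf_{\lambda\to\infty}\frac{n_\pm}{\lambda^{1/2}}=\frac\pi2,\qquad
\limsup_{\lambda\to\infty}\frac{n_\pm}{\lambda^{3/4}}=\frac{\sqrt\pi}2 .
\tag{27}
$$

Moreover, if $\lambda$ is drawn uniformly from $[\Lambda,2\Lambda]$ with $\Lambda$ large, then for every $u>0$

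$$
\mathrm{Prob}(n_-<u\lambda^{2/3})\le Cu^{3/2},\qquad
\mathrm{Prob}(n_+>u\lambda^{2/3})\le Cu^{-3},\qquad
\mathrm{Prob}(n_-\ne n_+)\le C\Lambda^{-1/15}.
\tag{28}
$$

Let $\nu=\pi/(2\delta)\simeq\frac\pi2\sqrt\lambda$ and $\alpha=(\nu-1)/2$. If $n=j+2j'$ with $j,j'$ integers, then

$$
n\theta-j'\pi=\delta\,(j\nu-n)=2\delta\,(j\alpha-j').
\tag{29}
$$

The $j$th node of $s_n$ thus lies at $n=j\nu$. For $n\le2\lambda^{3/4}$, the inequality in Eq. (26) has a solution at this node when

$$
\|j\alpha\|<\varepsilon\sqrt j\,[1+O(\eta)],\qquad \varepsilon=\sqrt\pi\,\lambda^{-1/4},
\tag{30}
$$

and only then. Here $\|\cdot\|$ is the distance to the nearest integer. Hence $n_\pm=j\nu+O(1)$, where $j\ge1$ is the least solution of Eq. (30).

Dirichlet's theorem [13] states that for every integer $Q\ge1$ there is a $j$ with $1\le j\le Q$ and $\|j\alpha\|<1/Q$. The least solution therefore obeys $1\le j\le[1+o(1)]/\varepsilon$. Since $\nu/\varepsilon\simeq\frac12\sqrt\pi\,\lambda^{3/4}$, this gives the bounds implied by Eq. (27).

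Both bounds are attained, because $\alpha$ grows continuously and without limit with $\lambda$. When $\alpha$ is an integer, $j=1$. When its fractional part is $(1+b)\varepsilon$ with fixed $b>0$, Eq. (30) fails until $j(1+b)\varepsilon=1-O(\sqrt\varepsilon)$. Letting $b\to0$ completes the proof of Eq. (27).

For random $\lambda$, the fractional part of $\alpha$ has a bounded density. Also $\varepsilon$ changes by a relative amount $O(\Lambda^{-1/2})$ while $\alpha$ advances by one. The probability of a solution with $j\le Q$ is therefore at most $C\sum_{j\le Q}\varepsilon\sqrt j=O(\varepsilon Q^{3/2})$.

If there is no such solution, the $j$ supplied by Dirichlet's theorem must satisfy $j\le C(\varepsilon Q)^{-2}$. For each $j$ the event $\|j\alpha\|<1/Q$ has probability $O(1/Q)$, so the total probability is $O(\varepsilon^{-2}Q^{-3})$. Taking $Q$ of order $u\Lambda^{1/6}$ gives the first two parts of Eq. (28).

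For $n_-\ne n_+$, either there is no solution with $j\le Q$, or some $j\le Q$ falls within the $O(\eta)$ margin of Eq. (30). This has probability $O(u^{-3}+\eta u^{3/2})$. The choice $u=\Lambda^{1/45}$ gives the last part.

## V. MANY-WALL INTERACTIONS AND THE PHASE SEQUENCE

We now keep all the terms of Eq. (7) and establish the following for all sufficiently large $\lambda$.

(i) *The phase $\langle2\rangle$ occurs. For $3\le n\le n_-$, the phase $\langle n\rangle$ is the unique periodic ground state on an interval of $E_w$ if $\lambda s_{n-1}^2>2+\eta$. It is never a ground state if $\lambda s_{n-1}^2<2-\eta$.*

(ii) *No modulated periodic ground state has a domain longer than $n_+$. At the boundary of the ferromagnetic phase the wall density jumps by at least $1/n_+$.*

(iii) *If $n_-=n_+$, the phase $\langle n_+\rangle$ meets the ferromagnet directly.*

Since $s_{n_-}$ is small, $s^2_{n_--1}$ is close to one, and so $\langle n_-\rangle$ occurs. The largest $n$ for which $\langle n\rangle$ occurs therefore satisfies

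$$
n_-\le n_{\max}\le n_+ ,
\tag{31}
$$

and Eqs. (27) and (28) apply to it.

### A. Bounds on the interactions

Let $L\ge4$ be the distance between the outermost of $k\ge2$ walls, and let $\rho=30/\lambda$. We show in the Appendix that

$$
|V_k|\le160\,\rho^{\,2\lfloor L/2\rfloor-1}.
\tag{32}
$$

If one of the enclosed domains has length $m\ge4$, we also show that

$$
|V_k|\le C\lambda^5(\sqrt\lambda-3)^{-2m}\,4^{-(L-m)}.
\tag{33}
$$

A given domain belongs to $j$ strings of $j$ consecutive domains. Consider the terms with $k\ge3$ which contain it and in which all domains have length at least $a\ge2$. By Eq. (32) their total magnitude is $O(\rho^{2a-1})$. Uniformly in $a\ge2$,

$$
\rho^{2a-1}=o(\eta\lambda^{-a-1/2}).
\tag{34}
$$

Equation (27) gives $1.5\sqrt\lambda<n_-\le n_+<\lambda^{3/4}$. We use Eqs. (17) and (25) for $m\le2\lambda^{3/4}$, and Eq. (32) beyond that range, to obtain

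$$
\begin{aligned}
V_2(m)&\ge c\eta\lambda^{-m-1/2} &&(m<n_-),\\
V_2(m)&\ge-Cn\lambda^{-n-2} &&(m>n,\ n\le n_+).
\end{aligned}
\tag{35}
$$

Equation (17) also gives $V_2(n_+)\le-16\eta n_+\lambda^{-n_+-1}$. Hence

$$
V_2(m)-V_2(n_+)\ge\lambda^{-n_+-1}\qquad(m>n_+).
\tag{36}
$$

### B. Stable and missing phases

For a periodic structure with $N$ layers and $N_w$ walls per period, let $H=U+PN$. Suppose that $\langle n\rangle$ is the unique minimizer of $H/N_w$ for some $P>0$. Choose $E_w$ to be minus this minimum. Then every structure satisfies $N_wE_w+U\ge-PN$, with equality only for $\langle n\rangle$. Thus $\langle n\rangle$ is the unique ground state, with energy $-P$ per layer.

For a suitable constant $C_1$, it is sufficient that

$$
V_2(m)-V_2(n)+P(m-n)>C_1\rho^{\,2\min(m,n)-1}\qquad\text{for all } m\ne n .
\tag{37}
$$

This is the convex-envelope construction of Ref. [2] with a margin added. To prove it, compare any structure with $\langle n\rangle$ term by term in Eq. (7). A many-wall term can differ only if its string contains a domain whose length is not $n$. Assign the difference to a shortest such domain, of length $m$. All domains in the two strings then have length at least $\min(m,n)$. The total assigned to that domain is therefore at most the right-hand side of Eq. (37).

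Let $n\le n_-$, with $n=2$ or $\lambda s_{n-1}^2>2+\eta$, and take

$$
P=P_n\equiv4\lambda^{1-n}(1+\eta/2).
$$

We have $V_2(n)\le4\lambda^{1-n}[1+O(\lambda^{-1/8})]$. There are three cases.

- For $m>n$, the second line of Eq. (35) shows that the left-hand side of Eq. (37) is at least $\eta\lambda^{1-n}$.
- For $m=n-1$, Eq. (17) gives $V_2(n-1)\ge4\lambda^{1-n}[2+\eta-O(\lambda^{-1/8})]$, and the same lower bound follows.
- For $m\le n-2$, the first line of Eq. (35) shows that the left-hand side is at least $V_2(m)/2$.

By Eq. (34), Eq. (37) holds in each case, and it continues to hold for $P$ near $P_n$. This proves the stability claimed in (i).

Suppose instead that $\lambda s_{n-1}^2<2-\eta$. Then $s_n^2=1-O(1/\lambda)$, and Eq. (17) gives

$$
V_2(n-1)-2V_2(n)+V_2(n+1)\le-2\eta\lambda^{1-n}.
$$

The many-wall terms in $\langle n\rangle$ and $\langle n-1,n+1\rangle$ are $O(\rho^{2n-3})$ per wall, which is negligible by Eq. (34). The second structure has the same wall density and a lower energy. This completes the proof of (i).

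By Eq. (29), and apart from the margin $\eta$, the missing phases are those with $|n-1-j\nu|<\sqrt2$ and $n-1\equiv j\pmod2$. One or two phases are thus skipped at every node before the cutoff.

For (iii), let $n=n_-=n_+$. Lowering $P$ from $P_n$ strengthens Eq. (37) for $m<n$. For $m>n$, Eq. (36) shows that Eq. (37) holds even at $P=0$. Hence $\langle n\rangle$ remains the ground state until its energy per layer reaches zero, where the ferromagnet takes over. The boundary lies at $E_w=-V_2(n)+O(\rho^{2n-1})>0$.

### C. Absence of long domains

Consider a periodic structure with energy $-P\le0$ per layer, so that $N_wE_w+H=0$. Any change which lowers $H$ at fixed $N_w$ and $P$ lowers the energy per layer. Suppose the structure has a domain of length $m>n_+$, and let $a$ be the length of its shortest domain.

If $a<\sqrt\lambda$, replace $a$ by $a+2$ and $m$ by $m-2$. This leaves $N$ unchanged and removes the term $V_2(a)\ge c\eta\lambda^{-a-1/2}$. The terms $V_2(a+2)$, $V_2(m)$ and $V_2(m-2)$ are $O(\lambda^{-a-1})$, by Eqs. (17) and (32) and because $m>1.5\sqrt\lambda$. The many-wall terms change by $O(\rho^{2a-1})$. Hence $H$ decreases.

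If $a\ge\sqrt\lambda$, replace $m$ by $n_+$. The term $PN$ does not increase, and by Eq. (36) the pair energy falls by at least $\lambda^{-n_+-1}$. By Eq. (33) and $n_+<\lambda^{3/4}$, the many-wall terms change by at most

$$
C\lambda^{5-n_+}\,e^{7\lambda^{1/4}}\,4^{-\sqrt\lambda}=o(\lambda^{-n_+-1}).
$$

Again $H$ decreases.

Each replacement reduces $\sum_i\max(n_i-n_+,0)$, so finitely many of them remove all domains longer than $n_+$. Wherever the ground-state energy is negative, it is therefore an infimum over structures with wall density at least $1/n_+$. Its slope with respect to $E_w$ is at least $1/n_+$ there, and is zero in the ferromagnetic phase. This proves (ii).

## VI. DISCUSSION

We have shown that, to first order in $1/S$, quantum fluctuations stabilize only finitely many of the phases $\langle n\rangle$. This holds for every $D>3J_2/2$, for the chain and for the three-dimensional lattice. For all but a vanishing fraction of large values of $D$, the last phase is given by the first $n$ at which the bracket in Eq. (1) is negative. The quantum model thus shares the cutoff of the thermal model [2]. The attraction first appears in narrow windows around the nodes, which explains why the cutoff depends on the arithmetic of $\theta$.

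The difference from Ref. [7] can be traced. In Sec. V A of that paper the correction at a node is proportional to the derivative, with respect to the anisotropy, of

$$
-2G_{2,n-1}^2+12G_{1,n-1}^2-10G_{1,n}^2 ,
$$

and only the first term is evaluated. At a node, however, $G_{2,n-1}=2G_{1,n-1}$. In our notation the first two terms are $-2(x+2y)^2$ and $12y^2$. By Eq. (23) their derivatives at $x=0$ are $+4\tau y^2$ and $-12\tau y^2$, so the second reverses the sign.

Two further effects of the same order add to the attraction. One is the wall potential acting on the excitation outside the domain, which is contained in $F_1$. The other is pair creation at both walls, which is the last line of Eq. (21). For $n\to\infty$, Appendix C of Ref. [7] takes the relevant excitations to form a continuum, whereas Eq. (12) shows that there is a bound state below it.

Two questions remain open. Equation (37) confines mixed phases such as $\langle n,n+1\rangle$ to the narrow intervals in which two values of $V_2(m)+Pm$ nearly coincide, but we have not determined whether they occur there. Also, as in Refs. [6,7], the limit of large $S$ has been taken first, and we have proved nothing about the sequence at a fixed finite spin.

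## APPENDIX: BOUNDS ON THE WALL INTERACTIONS

For large $\lambda$ we may take $\mu'=\mu$ in Eq. (6). Then $B=K+w$ and $\sum_j|B_{ij}|\le10$. The trace is a sum over closed walks of $\ell$ steps, each step being a hop or a pause. A walk with $a$ visits to up layers and $b$ visits to down layers has weight $(-1)^{\ell+1}\ell^{-1}I(a,b)\prod B_{ij}$, where

$$
I(a,b)=\int\frac{d\omega}{2\pi}\,\frac1{(\mu+i\omega)^a(\mu-i\omega)^b}=\binom{\ell-2}{a-1}(2\mu)^{1-\ell}.
\tag{A1}
$$

This vanishes if $a=0$ or $b=0$, and it is symmetric in $a$ and $b$.

Removing a wall changes the weight of a walk only if the walk crosses that wall or pauses on one of its four layers. Only walks which do this at both outermost walls contribute to $V_k$.

Place these walls between layers $0,1$ and between layers $L,L+1$. A walk which pauses at both must travel at least from layer $2$ to layer $L-1$ and back. Hence

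$$
\ell\ge2\lceil(L-3)/2\rceil+2=2\lfloor L/2\rfloor .
$$

Crossing a wall instead of pausing saves one pause but costs two more hops, so the bound holds in every case.

There are four configurations and four layers at the first wall. The closed walks through a given layer have total $\prod|B_{ij}|$ at most $\ell\,10^\ell$. Also $I\le\frac12\mu^{1-\ell}$ and $\mu\ge\lambda/3$. The terms of order $\ell$ therefore sum to at most $80\rho^{\ell-1}$, which gives Eq. (32).

For Eq. (33) we use exponential weights, in the manner of Combes and Thomas [14]. Let $a$ now count visits to layers with the same sign as the chosen domain, and put $\xi=\lambda^{-1/2}$. The binomial theorem gives

$$
I(a,b)\le2\mu\,[2\mu(1-\xi)]^{-a}\,[2\mu\xi]^{-b}.
$$

Apart from the prefactor $2\mu$, we may thus bound a step from $i$ to $j$ by $|B_{ij}|/d_i$. Here $d_i=\lambda-2\sqrt\lambda$ in the chosen domain and $d_i=\sqrt\lambda/2$ elsewhere.

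Let $\phi_i$ grow to the right by a factor $Y=\sqrt\lambda-3$ across each of the $m-3$ bonds between the second and the $(m-1)$th layers of that domain. Let it grow by a factor $2$ across every other bond. A step across one of the former bonds must start inside the domain. Therefore

$$
\sum_j\frac{|B_{ij}|}{d_i}\,\frac{\phi_j}{\phi_i}\le\max\left\{\frac{Y^2+2Y+7}{\lambda-2\sqrt\lambda},\ \frac{30}{\sqrt\lambda}\right\}\le1-\xi .
\tag{A2}
$$

Summing the geometric series, we find that all walks from $i$ to $j>i$ have total weight at most $\sqrt\lambda\,\phi_i/\phi_j$. The same bound holds for the return journey, on using $1/\phi$ in place of $\phi$.

We cut each contributing closed walk at one of the four layers of each outermost wall. The factor $1/\ell$ compensates for the choice of starting point. This gives

$$
|V_k|\le C\lambda\,\big[\sqrt\lambda\;Y^{-(m-3)}\,2^{-(L-m)}\big]^2,
$$

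which implies Eq. (33).

## REFERENCES

[1] J. M. Yeomans, Solid State Physics **41**, 151 (1988); W. Selke, Phys. Rep. **170**, 213 (1988).

[2] M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987); **36**, 5343 (1987).

[3] R. J. Elliott, Phys. Rev. **124**, 346 (1961).

[4] M. E. Fisher and W. Selke, Phys. Rev. Lett. **44**, 1502 (1980).

[5] E. F. Shender, Sov. Phys. JETP **56**, 178 (1982); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[6] A. B. Harris, C. Micheletti and J. M. Yeomans, Phys. Rev. Lett. **74**, 3045 (1995), arXiv:cond-mat/9411117.

[7] A. B. Harris, C. Micheletti and J. M. Yeomans, Phys. Rev. B **52**, 6684 (1995), arXiv:cond-mat/9505018. Section numbers refer to the arXiv version.

[8] J. M. Yeomans, *Splitting the multiphase point*, arXiv:cond-mat/9506129.

[9] T.-V. Truong, V.-Q.-M. Nguyen, H.-L. Nguyen and T.-T. Nguyen, *Onset of a quantum Fisher–Selke sequence in the transverse-field ANNNI model and its bilayer*, arXiv:2610.05057.

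[10] K. E. Bassler, K. Sasaki and R. B. Griffiths, J. Stat. Phys. **62**, 45 (1991).

[11] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); *Casimir forces in a T operator approach*, arXiv:0707.4017.

[12] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Theorem IV.6.

[13] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Chap. XI.

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
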